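\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dvol}{dV}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cD}{\widetilde{D}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmM}{\widetilde{\mathcal{M}}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

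\title[A short proof of the Juhl type formulas]{A short proof of the Juhl type formulas for curved Ovsienko--Redou operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chern and Yan's Juhl type formulas for the curved Ovsienko--Redou operators and their linear analogues, and hence of the formal self-adjointness of both families. One commutation relation, used twice, replaces all hypergeometric summations. We also correct two errors in the statement of the bidifferential formula.
\end{abstract}

\maketitle

\section{Introduction}

Graham, Jenne, Mason, and Sparling~\cite{GJMS} obtained the conformally invariant \emph{GJMS operators} $P_{2k}=\Delta^k+\cdots$ by restricting powers of the Laplacian $\cDelta$ of the ambient metric. Their construction displays neither the lower-order terms nor the formal self-adjointness. Both are visible in a formula of Juhl~\cite{Juhl2013}, which writes $P_{2k}$ as a noncommutative polynomial in formally self-adjoint operators $\mM_2,\mM_4,\ldots$ of order at most two. Juhl's derivation rests on his residue families~\cite{Juhl2009}. Fefferman and Graham~\cite{FG2013} then reduced the formula to a combinatorial identity by computing in the ambient space.

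Extending work of Ovsienko and Redou~\cite{OR} on the sphere, Case, Lin, and Yuan~\cite{CLY} found two further families of conformally invariant operators, which we normalize as in~\cite{CaseYan,ChernYan}. The \emph{curved Ovsienko--Redou operator} $D_{2k}$ is induced by
\begin{align*}
	\cD_{2k}(\cu\otimes\cv)&:=\sum_{r+s+t=k}a_{r,s,t}\,\cDelta^r\big((\cDelta^s\cu)(\cDelta^t\cv)\big),\\
	a_{r,s,t}&:=\frac{k!}{r!\,s!\,t!}\,\frac{\Gamma(L_k-r)\Gamma(L_k-s)\Gamma(L_k-t)}{\Gamma(L_k-k)\Gamma(L_k)^2},
\end{align*}
where $L_k:=\frac n6+\frac{2k}3$ and $\cu,\cv$ are homogeneous of weight $L_k-\frac n2=-\frac{n-2k}{3}$. Given an ambient scalar Riemannian invariant $\cI$ of weight $-2\ell\le 0$, the linear analogue $D_{2k;\mI}$ is induced by
\begin{align*}
	\cD_{2k;\cI}(\cu):=\sum_{r+s=k}b_{r,s}\,\cDelta^r\big(\cI\cDelta^s\cu\big),\qquad
	b_{r,s}:=\frac{k!}{r!\,s!}\,\frac{\Gamma(\ell+r)\Gamma(\ell+s)}{\Gamma(\ell)^2},
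\end{align*}
where $\cu$ has weight $k+\ell-\frac n2$. The ambient notation is recalled in Section~\ref{sec:bg}.

The formal self-adjointness of both families was conjectured in~\cite{CLY} and established by Case and Yan~\cite{CaseYan}, who read it off from a logarithmic term on the Poincar\'e space. Explicit formulas in the manner of Juhl were then obtained by Chern and Yan~\cite{ChernYan}, through a long combinatorial computation which is, to our knowledge, their only derivation so far. Our purpose is to give a short one.

For a possibly empty sequence $\bA=(A_1,\ldots,A_q)$ of nonnegative integers, put $S_i:=\sum_{j=1}^i(A_j+1)$, $|\bA|:=S_q$, $\bA^{-1}:=(A_q,\ldots,A_1)$, and
\begin{align*}
	\mM_{\bA}:=\mM_{2(A_q+1)}\cdots\mM_{2(A_1+1)}.
\end{align*}
For a parameter $L$, put
\begin{align*}
	\kappa_{\bA}:=\prod_{i=1}^q\frac{1}{(A_i!)^2\,S_i\,(L-S_i)},\qquad
	c_m:=\prod_{j=1}^m j(L-j)=\frac{m!\,\Gamma(L)}{\Gamma(L-m)}.
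\end{align*}
Finally, let $w:=(\det g_\rho/\det g)^{1/4}$, where $g_\rho$ is the family of metrics in the ambient metric~\eqref{eq:ambient} of $g\in\kc$, and write $f^{(R)}$ for $\partial_\rho^Rf$ at $\tau=1$, $\rho=0$.

\begin{theorem}\label{th:OR}
	Let $(M^n,\kc)$ be a conformal manifold and let $k\in\bN$, with $k\le\frac n2$ when $n$ is even. With $L=L_k$,
	\begin{align}\label{eq:OR}
		D_{2k}(u\otimes v)&=k!\prod_{j=1}^k(L_k-j)\sum_{R+|\bA|+|\bB|+|\bC|=k}\frac{(-2)^R}{R!}\,\kappa_{\bA^{-1}}\kappa_{\bB}\kappa_{\bC}\\
		&\quad\times\mM_{\bA}\big((w^{-1})^{(R)}\,\mM_{\bB}(u)\,\mM_{\bC}(v)\big).\notag
	\end{align}
	Consequently, $D_{2k}$ is formally self-adjoint.
\end{theorem}

\begin{theorem}\label{th:linear}
	Let $(M^n,\kc)$ be a conformal manifold, let $\cI$ be an ambient scalar Riemannian invariant of weight $-2\ell$, and let $k\in\bN$, with $k+\ell\le\frac n2+1-\delta_{0,\ell}$ when $n$ is even. With $L=k+\ell$,
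	\begin{align}\label{eq:linear}
		D_{2k;\mI}(u)=k!\prod_{j=0}^{k-1}(\ell+j)^2\sum_{R+|\bA|+|\bB|=k}\frac{(-2)^R}{R!}\,\kappa_{\bA^{-1}}\kappa_{\bB}\,\mM_{\bA}\big(\cI^{(R)}\mM_{\bB}(u)\big).
	\end{align}
	Consequently, $D_{2k;\mI}$ is formally self-adjoint.
\end{theorem}

Throughout, the total coefficient of each term, including $a_{r,s,t}$ and $b_{r,s}$, is read as a rational function of $L$ and evaluated after cancellation. This matters only when $L=k$, that is, when $n=2k$ or $\ell=0$, respectively.

Theorem~\ref{th:linear} is exactly \cite[Theorem~1.2]{ChernYan}. Theorem~\ref{th:OR} is \cite[Theorem~1.1]{ChernYan} with the same hypotheses and \emph{two necessary corrections}: the formula printed there has an extra factor $L_k^{-2}$ and lacks the terms with $R>0$. In Appendix~\ref{sec:appendix} we show that it fails for $k=1$ on both counts and locate the two slips. The expression actually expanded in~\cite{ChernYan} has $1$ in place of $w^{-1}$, and Theorem~\ref{th:general} evaluates that expression as well.

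\subsection{Outline of the idea}

\subsubsection{Chern and Yan's argument}

Each term of $\cD_{2k}$ has an inner layer, formed by $\cDelta^s$ and $\cDelta^t$, and an outer layer $\cDelta^r$. Chern and Yan treat the layers separately and let the weight vary, and we keep both ideas. They go on to expand each power of $\cDelta$ into words in differentiations and multiplications. This leads to nested binomial sums, which they evaluate by two inductions based on the Pfaff--Saalsch\"utz formula.

\subsubsection{The ``Reparo'' charm}

Instead of cutting the layers into words, we mend them.\footnote{\emph{Reparo} is the mending charm, our reply to the severing charm \emph{Diffindo} of~\cite{ChernYan}.} Let $\mT$ be the operator that sends a function on $M$ to its formal harmonic extension, a power series in $z=-\rho/2$. The numbers $\kappa_{\bA}$ come straight from the recursion defining $\mT$. The inner layer, summed over $s$, is $\mT$, because the Laplacian of the sum telescopes. The outer layer is the adjoint $\mT^*$, by integration by parts. Thus
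\begin{align*}
	D_{2k}(u\otimes v)=c_k\,[z^k]\,\mT^*\big(w^{-1}\,\mT u\,\mT v\big),
\end{align*}
where $[z^k]$ extracts the coefficient of $z^k$. This is~\eqref{eq:OR}.

The ingredients have precedents. Formal harmonic extensions appear in~\cite{GJMS,GZ}, and \eqref{eq:commutation} below is a coordinate form of the $\mathfrak{sl}_2$ relations of~\cite{GJMS}. Lemma~\ref{le:inner} is a version of the classical harmonic projection and of the solution operator of Gover and Waldron~\cite{GW}. Pairing against a formal solution and taking a residue is the idea behind Juhl's residue families~\cite{Juhl2009}, and Lemma~\ref{le:outer} is an ambient counterpart of Juhl and {\O}rsted's description of these families by iterated shift operators~\cite{JO}. Our contribution is to observe that the two lemmas together give the Juhl type formulas at once. We prove both in full, so that the only outside input is the coordinate expression~\eqref{eq:FG} for $\cDelta$.

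\section{Background}\label{sec:bg}

\subsection{The ambient metric}

Let $(M^n,\kc)$ be a conformal manifold of any signature. We fix $g\in\kc$ and use it to identify densities with functions. The ambient metric in normal form~\cite{FG2012} is
\begin{align}\label{eq:ambient}
	\cg=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2g_\rho
\end{align}
on $\bR_+\times M\times(-\epsilon,\epsilon)$, where $g_\rho$ is a family of metrics on $M$ with $g_0=g$. Write $\cmE[\gamma]$ for the smooth functions that are homogeneous of degree $\gamma$ in $\tau$. The functions $D_{2k}(u\otimes v)$ and $D_{2k;\mI}(u)$ are the restrictions of $\cD_{2k}(\cu\otimes\cv)$ and $\cD_{2k;\cI}(\cu)$ to $\tau=1$, $\rho=0$, where $\cu$ and $\cv$ restrict to $u$ and $v$. Our proof will show again that the choice of these extensions is immaterial.

The bounds on $k$ for even $n$ serve only to make the operators independent of the choice of ambient metric; see \cite[Section~2]{CaseYan}. Everything below holds for an arbitrary family $g_\rho$ and an arbitrary $\cI\in\cmE[-2\ell]$ with $\ell\ge0$.

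An operator $D$ with $p$ arguments is \emph{formally self-adjoint} if $\int_Mu_0\,D(u_1\otimes\cdots\otimes u_p)\dvol_g$ is symmetric in $u_0,\ldots,u_p\in C_c^\infty(M)$.

\subsection{The ambient Laplacian}

Writing out $\cDelta$ in these coordinates gives \cite[eq.~(2.4)]{FG2013}, for $F\in C^\infty(M\times(-\epsilon,\epsilon))$,
\begin{align}\label{eq:FG}
	w\,\cDelta(\tau^\gamma w^{-1}F)=\tau^{\gamma-2}\big[{-2\rho}\partial_\rho^2+(2\gamma+n-2)\partial_\rho+\cmM\big]F,
\end{align}
where, with $\delta$ the divergence of $g$,
\begin{align*}
	\cmM:=\delta(g_\rho^{-1}d)-w^{-1}\big({-2\rho}\,\partial_\rho^2w+(n-2)\partial_\rho w+\delta(g_\rho^{-1}dw)\big).
\end{align*}
The second term acts by multiplication, so $\cmM$ is formally self-adjoint on $(M,g)$ for each $\rho$. As in~\cite{FG2013}, we pass to the variable $z:=-\rho/2$. Juhl's operators are defined by the Taylor expansion
\begin{align*}
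	\cmM=\sum_{A\ge0}\frac{z^A}{(A!)^2}\,\mM_{2(A+1)},
\end{align*}
and hence the formal adjoint of $\mM_{\bA}$ is $\mM_{\bA^{-1}}$. Set
\begin{align*}
	\mR_j:=z\partial_z^2-j\partial_z+\cmM,\qquad \cD_{m,L}:=\mR_{L+1-2m}\cdots\mR_{L-3}\mR_{L-1},
\end{align*}
with $\cD_{0,L}$ the identity. Each element of $\cmE[L-\frac n2]$ has the form $F^{[L]}:=\tau^{L-n/2}w^{-1}F$, and it restricts to $F|_{z=0}$ at $\tau=1$, $\rho=0$. Iterating~\eqref{eq:FG} gives
\begin{align}\label{eq:power}
	\cDelta^mF^{[L]}=(\cD_{m,L}F)^{[L-2m]}.
\end{align}

\section{Reparo}\label{sec:reparo}

Since we evaluate at $z=0$ in the end, we may replace functions of $z$ by their Taylor series. All series below are formal, with coefficients in $C^\infty(M)$, and $L$ is a free real parameter. In the three lemmas we assume $L\notin\bZ$, so that no $c_m$ vanishes. The Leibniz rule gives, for every Laurent series $F$ and every integer $m$,
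\begin{align}\label{eq:commutation}
	\mR_{L-1}(z^mF)=z^m\,\mR_{L-1-2m}F-m(L-m)\,z^{m-1}F.
\end{align}
Define a series of operators on $M$, and its termwise adjoint, by
\begin{align}\label{eq:T}
	\mT:=\sum_{\bA}z^{|\bA|}\kappa_{\bA}\mM_{\bA},\qquad \mT^*:=\sum_{\bA}z^{|\bA|}\kappa_{\bA^{-1}}\mM_{\bA}.
\end{align}
Both commute with multiplication by $z$.

\subsection{Evaluation of the inner layer}

We first identify $\mT$ as the harmonic extension.

\begin{lemma}\label{le:harmonic}
	For $u\in C^\infty(M)$, the unique power series $H$ with $\mR_{L-1}H=0$ and $H|_{z=0}=u$ is $H=\mT u$.
\end{lemma}

\begin{proof}
	For $H=\sum_mz^mH_m$, the equation $\mR_{L-1}H=0$ says that
	\begin{align*}
		H_m=\sum_{A=0}^{m-1}\frac{\mM_{2(A+1)}H_{m-1-A}}{(A!)^2\,m\,(L-m)}\qquad(m\ge1).
	\end{align*}
	So $H_0$ determines $H$. Sorting sequences by their last entry shows that $H_m=\sum_{|\bA|=m}\kappa_{\bA}\mM_{\bA}u$ obeys this recursion.
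\end{proof}

\begin{lemma}\label{le:inner}
	For every power series $F$,
	\begin{align*}
		\sum_{s\ge0}\frac{z^s}{c_s}\,\cD_{s,L}F=\mT\big(F|_{z=0}\big).
	\end{align*}
\end{lemma}

\begin{proof}
	Put $E_s:=z^s\cD_{s+1,L}F/c_s$ and $E_{-1}:=0$. By~\eqref{eq:commutation}, the operator $\mR_{L-1}$ sends the $s$-th summand to $E_s-E_{s-1}$. Since $E_s=O(z^s)$, it annihilates the sum. The sum has constant term $F|_{z=0}$, so Lemma~\ref{le:harmonic} applies.
\end{proof}

\subsection{Evaluation of the outer layer}

A second use of~\eqref{eq:commutation} produces the adjoint of $\mT$.

\begin{lemma}\label{le:outer}
	For every power series $F$ and every $r\ge0$,
	\begin{align*}
		\cD_{r,2r-L}F\big|_{z=0}=c_r\,[z^r]\,\mT^*F.
	\end{align*}
\end{lemma}

\begin{proof}
	For Laurent series $G$ and $F$, where $G$ has compactly supported coefficients, let $\langle G,F\rangle:=\int_M[z^{-1}](GF)\dvol_g$. A derivative has no residue, so the adjoint of $\mR_j$ for this pairing is $\partial_z^2\circ z+j\partial_z+\cmM=\mR_{-j-2}$. The adjoint of $\cD_{r,2r-L}=\mR_{1-L}\cdots\mR_{2r-1-L}$ is therefore $\mR_{L-1-2r}\cdots\mR_{L-3}$.

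	Let $\phi\in C_c^\infty(M)$ and $G_m:=z^{-m-1}\mT\phi$. Since $\mR_{L-1}(z^mG_{m-1})=0$ by Lemma~\ref{le:harmonic}, relation~\eqref{eq:commutation} gives
	\begin{align*}
		\mR_{L-1-2m}G_{m-1}=m(L-m)\,G_m.
	\end{align*}
	Using this for $m=1,\ldots,r$, we obtain
	\begin{align*}
		\int_M\phi\,\cD_{r,2r-L}F\big|_{z=0}\dvol_g&=\langle G_0,\cD_{r,2r-L}F\rangle\\
		&=c_r\langle G_r,F\rangle=c_r\int_M\phi\,[z^r]\mT^*F\dvol_g.
	\end{align*}
	As $\phi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Joining the layers}

The next result contains both Juhl type formulas.

\begin{theorem}\label{th:general}
	Let $k\ge0$, $p\ge1$, and $L\in\bR\setminus\{1,\ldots,k-1\}$. Let $f,F_1,\ldots,F_p$ be power series, and put $u_i:=F_i|_{z=0}$ and $f_R:=[z^R]f=\frac{(-2)^R}{R!}f^{(R)}$. Then
	\begin{align}\label{eq:general}
		&\sum_{r+s_1+\cdots+s_p=k}\frac{c_k}{c_rc_{s_1}\cdots c_{s_p}}\,\cD_{r,2r-L}\Big(f\prod_{i=1}^p\cD_{s_i,L}F_i\Big)\Big|_{z=0}\\
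		&\qquad=\sum_{R+|\bA_0|+\cdots+|\bA_p|=k}c_k\,\kappa_{\bA_0^{-1}}\kappa_{\bA_1}\cdots\kappa_{\bA_p}\,\mM_{\bA_0}\Big(f_R\prod_{i=1}^p\mM_{\bA_i}u_i\Big).\notag
	\end{align}
	As an operator in $u_1,\ldots,u_p$, this expression is formally self-adjoint.
\end{theorem}

\begin{proof}
	Suppose first that $L\notin\bZ$. By Lemma~\ref{le:outer}, the summand on the left is
	\begin{align*}
		c_k\,[z^k]\,\mT^*\Big(f\prod_{i=1}^p\frac{z^{s_i}}{c_{s_i}}\cD_{s_i,L}F_i\Big).
	\end{align*}
	This vanishes when $s_1+\cdots+s_p>k$, so we may sum over all $s_i\ge0$ independently. By Lemma~\ref{le:inner} the result is $c_k[z^k]\mT^*(f\,\mT u_1\cdots\mT u_p)$, which is the right-hand side by~\eqref{eq:T}.

	At each point of $M$, both sides of~\eqref{eq:general} are finite sums of rational functions of $L$, whose denominators are products of factors $L-m$ with $1\le m\le k$. The factor $L-k$ occurs at most once in each denominator, because the indices add up to $k$, and it is cancelled by $c_k$. So~\eqref{eq:general} extends by continuity to every $L\notin\{1,\ldots,k-1\}$.

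	Finally, integrate the right-hand side against $u_0\in C_c^\infty(M)$ and replace $\bA_0$ by $\bA_0^{-1}$. We get
	\begin{align*}
		\sum_{R+|\bA_0|+\cdots+|\bA_p|=k}c_k\,\kappa_{\bA_0}\cdots\kappa_{\bA_p}\int_Mf_R\prod_{i=0}^p\mM_{\bA_i}u_i\,\dvol_g,
	\end{align*}
	which is symmetric in $u_0,\ldots,u_p$.
\end{proof}

\section{Juhl's formula recovered}

Before turning to the two families, we note that the outer layer alone gives Juhl's original formula, without the combinatorial argument of \cite[Section~3]{FG2013}.

\begin{corollary}[Juhl~\cite{Juhl2013}]
	Let $k\ge1$, with $k\le\frac n2$ when $n$ is even. Then
	\begin{align*}
		P_{2k}=\big((k-1)!\big)^2\sum_{|\bA|=k}\ \prod_{i=1}^q\frac1{(A_i!)^2}\prod_{i=1}^{q-1}\frac1{S_i(k-S_i)}\ \mM_{\bA}.
	\end{align*}
\end{corollary}

\begin{proof}
	By~\eqref{eq:power}, $P_{2k}u=\cD_{k,k}u|_{z=0}$. Take $r=k$ and $F=u$ in Lemma~\ref{le:outer}, and let $L\to k$. The factor $k(L-k)$ cancels in $c_k\kappa_{\bA^{-1}}$, the remaining partial sums of $\bA^{-1}$ are $k-S_1,\ldots,k-S_{q-1}$, and $c_{k-1}\to((k-1)!)^2$.
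\end{proof}

\section{The formula for $D_{2k}$}

\begin{proof}[Proof of Theorem~\ref{th:OR}]
	Let $L=L_k=\frac{n+4k}6$. If $n$ is odd, then $L\notin\bZ$, and if $n$ is even, then $L\ge k$. In either case $L\notin\{1,\ldots,k-1\}$. From $c_m=m!\,\Gamma(L)/\Gamma(L-m)$ we read off
	\begin{align*}
		a_{r,s,t}=\frac{c_k}{c_rc_sc_t}.
	\end{align*}
	Write $\cu=F_1^{[L]}$ and $\cv=F_2^{[L]}$. For $r+s+t=k$ we have $2L-2s-2t-\frac n2=2r-L$, so~\eqref{eq:power} gives
	\begin{align}\label{eq:product}
		(\cDelta^s\cu)(\cDelta^t\cv)=\big(w^{-1}(\cD_{s,L}F_1)(\cD_{t,L}F_2)\big)^{[2r-L]}.
	\end{align}
	Here each factor on the left carries one copy of $w^{-1}$, and only one copy is absorbed by the superscript. Applying~\eqref{eq:power} once more,
	\begin{align}\label{eq:D-2k}
		D_{2k}(u\otimes v)=\sum_{r+s+t=k}\frac{c_k}{c_rc_sc_t}\,\cD_{r,2r-L}\big(w^{-1}(\cD_{s,L}F_1)(\cD_{t,L}F_2)\big)\Big|_{z=0}.
	\end{align}
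	Theorem~\ref{th:general} with $p=2$ and $f=w^{-1}$ now yields~\eqref{eq:OR} and the formal self-adjointness.
\end{proof}

\section{The formula for $D_{2k;\mI}$}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
	Let $L=k+\ell\ge k$. For $r+s=k$ we have $\ell+s=L-r$ and $\ell+r=L-s$, whence
	\begin{align*}
		b_{r,s}=\frac{c_k}{k!}\cdot\frac{c_k}{c_rc_s},\qquad\frac{c_k}{k!}=\prod_{j=0}^{k-1}(\ell+j).
	\end{align*}
	Write $\cu=F^{[L]}$ and $\cI=\tau^{-2\ell}f$. Since $L-2s-2\ell=2r-L$, equation~\eqref{eq:power} gives $\cI\cDelta^s\cu=(f\,\cD_{s,L}F)^{[2r-L]}$, and then
	\begin{align*}
		D_{2k;\mI}(u)=\frac{c_k}{k!}\sum_{r+s=k}\frac{c_k}{c_rc_s}\,\cD_{r,2r-L}\big(f\,\cD_{s,L}F\big)\Big|_{z=0}.
	\end{align*}
	Theorem~\ref{th:general} with $p=1$ yields~\eqref{eq:linear} and the formal self-adjointness.
\end{proof}

\appendix

\section{The two corrections}\label{sec:appendix}

This appendix is not needed for the proofs. Let $k=1$ and $n\ge3$, so that all three coefficients $a_{r,s,t}$ equal $1$. We have $g_\rho=g+2\rho P+O(\rho^2)$ with $P$ the Schouten tensor~\cite{FG2012}. If $J$ is its trace, then $w=1+\frac12J\rho+O(\rho^2)$ and $\mM_2=\Delta-\frac{n-2}2J$. Theorem~\ref{th:OR} reads
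\begin{align}\label{eq:k=1}
	D_2(u\otimes v)=\mM_2(uv)+u\,\mM_2v+v\,\mM_2u+\frac{n-2}6Juv,
\end{align}
whereas \cite[Theorem~1.1]{ChernYan} gives $L_1^{-2}$ times the sum of the first three terms. Two direct computations decide between them.

On Euclidean space, extensions independent of $\rho$ give $D_2(u\otimes v)=\Delta(uv)+u\Delta v+v\Delta u$. Since $L_1>1$, the factor $L_1^{-2}$ cannot be present.

For the unit sphere, the ambient space is the Minkowski space $\bR^{n+1}\times\bR$. The function $1$ extends as $|X|^\gamma$, with $X\in\bR^{n+1}$ and $\gamma=-\frac{n-2}3$. From $\cDelta|X|^\alpha=\alpha(\alpha+n-1)|X|^{\alpha-2}$ we get
\begin{align*}
	D_2(1\otimes1)=2\gamma(2\gamma+n-1)+2\gamma(\gamma+n-1)=-\tfrac23n(n-2).
\end{align*}
As $J=\frac n2$, the first three terms of~\eqref{eq:k=1} contribute $-\frac34n(n-2)$. The last term contributes $\frac1{12}n(n-2)$, which is exactly the difference.

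Both discrepancies can be traced. The counterpart \cite[eq.~(1.6)]{ChernYan} of~\eqref{eq:D-2k} omits the factor $w^{-1}$ that arises in~\eqref{eq:product}. By Theorem~\ref{th:general} with $f=1$, its right-hand side equals the part of~\eqref{eq:OR} with $R=0$. The factor $L_k^{-2}$ enters in the last step of the proof of \cite[Theorem~5.1]{ChernYan}, where the product $L\prod_{j=0}^U(L-j)$ is recorded as $\prod_{j=1}^U(L-j)$.

\end{document}
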